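\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\QZ}{\mathbf Q/\mathbf Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\hL}{\widehat L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1\/}. }{\hfill$\square$\par\medskip}

\begin{document}

\title{\bf The Values of the Dimension Functional\\ on Odd and Even Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
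\maketitle

\begin{abstract}
The set of values of the Savin--Sternin dimension functional, and hence the
set of fractional parts of $\eta$-invariants under Gilkey's parity condition,
is determined for every closed manifold. Odd subspaces are classified without
inverting the prime $2$. It is proved that a closed connected odd-dimensional
manifold carries an even-order operator with noninteger $\eta$-invariant if
and only if it is nonorientable. The largest denominator is found in each
dimension.
\end{abstract}

{\bf 2020 AMS classification}: Primary 58J28, Secondary 19K56, 19L64, 58J40

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Savin and Sternin \cite{SaSt1,SaSt2} constructed homotopy invariant
functionals
\[
d:\widehat{\rm Odd}(M^{ev})\longrightarrow\Z\left[\tfrac12\right],\qquad
d:\widehat{\rm Even}(M^{odd})\longrightarrow\Z\left[\tfrac12\right],
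\]
which play the role of dimension for subspaces defined by odd and even
pseudodifferential projections. If $A$ is a self-adjoint elliptic differential
operator and ${\rm ord}\,A+\dim M$ is odd, then the value of $d$ on the
nonnegative spectral subspace of $A$ is the Atiyah--Patodi--Singer invariant
$\eta(A)$. Thus $\eta(A)$ is a dyadic rational, as Gilkey \cite{Gil85} had
conjectured for odd orders. The classification of subspaces behind this
theorem is valid only after inverting $2$, and so it does not show which
dyadic rationals occur.

The fractional part $\{d\}$ was studied further in
\cite{SSS,SaSt3,SaSt4}. Savin, Schulze and Sternin \cite{SSS} expressed it as
an index modulo $2^N$, built from a trivialization of a multiple of the symbol,
and deduced that $2d\in\Z$ on orientable manifolds. Savin and Sternin
\cite{SaSt3,SaSt4} identified $\{2d\}$ with the linking index of the symbol and
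the orientation bundle $\Lambda$. This gives $2^{k+1}d\in\Z$ in dimensions
$2k$ and $2k+1$. They also found the first even-order operators with
noninteger $\eta$-invariant, which answered a question of Gilkey \cite{Gil89}.
Their examples live on nonorientable manifolds. The linking formula loses a
factor of $2$; in particular, it does not decide whether the value $1/2$ occurs
on orientable odd-dimensional manifolds.

In this paper we recover the lost factor and find the range of $d$ on every
closed connected manifold $M$. This range is
\begin{equation}\label{range}
\frac1{\nu(M)}\,\Z,
\end{equation}
where $\nu(M)$ is the following power of $2$. If $\dim M$ is even, then
$\nu(M)$ is twice the order of the element
\[
1-\Lambda\in K(M)\big/\,p_!\Tor K(\widetilde M),
\]
where $p:\widetilde M\to M$ is the orientation covering. If $\dim M$ is odd,
then $\nu(M)$ is the order of the element
\[
(1+\gamma)(1-\mu)\in K\bigl(P^*M\times_MP(\Lambda\oplus\R)\bigr),
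\]
where $\gamma$ and $\mu$ are the tautological line bundles of the two
projective bundles. Modulo integers, each number in (\ref{range}) is the
$\eta$-invariant of a differential operator of order one or two.

In dimension $2k+1$ it follows that $\nu(M)=1$ {\em if and only if $M$ is
orientable}. This settles Gilkey's question for each individual manifold. It
also follows that $\nu(M)$ divides $2^k$, and this bound is attained. In
dimension $2k$, the known bound $2^{k+1}$ is attained precisely on the
pin$^c$ manifolds with $w_1^{2k}\ne0$.

The proofs rest on a formula for $\{d\}$ in which $M$ is replaced by the Thom
space of $\Lambda$. For Dirac operators on pin$^c$ and pin manifolds,
topological formulas for $\{\eta\}$ go back to Gilkey \cite{Gil85}, Bahri and
Gilkey \cite{BaGi}, and Zhang \cite{Zha}; see also \cite{Fre}. Our formula
extends the complex case to arbitrary manifolds and symbols, and to even
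orders. We use two ideas from the papers cited above. It was observed in
\cite{SSS} that for even subspaces $\{d\}$ factors through a subgroup of
$K^1_{\Z_2}(T^*M)$. Karoubi's Clifford-module description of $K$-groups and
Pontryagin duality were applied to the problem in \cite{SaSt3}.

The paper is arranged as follows. The first section recalls the properties of
$d$ and introduces a $K$-theory class $\theta$ associated with the orientation
bundle. In the second section we study the symbols and show that all odd
symbols reduce to those of Dirac operators. The formula for $\{d\}$ and the
classification of odd subspaces are obtained in the third section. The fourth
section contains the main theorem and its corollaries, and the fifth contains
examples. The facts about $K$-theory with coefficients that we need are
collected in the appendix.

\section{The dimension functional. The orientation class}

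Throughout, $M$ is a closed connected Riemannian manifold of dimension
$n\ge2$, $k=[n/2]$, and $T=T^*M$. We use complex $\Z_2$-graded $K$-theory with
compact supports. Real line bundles are complexified when they occur in
$K$-groups, and the tautological line bundle of a projective bundle is denoted
by $\gamma$. We write $\{t\}$ for the class of $t$ modulo $\Z$ and use the
normalization $\eta(A)=\frac12(\eta_A(0)+\dim\ker A)$.

By a {\em subspace} $\hL\subset C^\infty(M,E)$ we mean the range of a
pseudodifferential projection of order zero. Its {\em symbol} is the range
$L\subset\pi^*E$ of the principal symbol of the projection over $S^*M$. The
subspace is {\em odd} if $L_\xi\oplus L_{-\xi}=E$ and {\em even} if
$L_\xi=L_{-\xi}$ for all $\xi$. An even symbol is a bundle over the
projectivization $P^*M$. We consider only subspaces satisfying the
{\em parity condition}: odd ones for even $n$, and even ones for odd $n$.

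\begin{theorem}[\cite{SaSt1,SaSt2}; see also \cite{SSS}]\label{known}
On such subspaces there is an additive homotopy invariant functional $d$ with
values in $\Z[\frac12]$ and with the following properties.
\begin{enumerate}
\item[{\em 1)}] $d(\hL)+d(\hL^\perp)=0$. If $L_1=L_2$, then
$d(\hL_1)-d(\hL_2)$ is the relative index of the subspaces. The class
$\{d(\hL)\}$ depends only on the homotopy class of the symbol.
\item[{\em 2)}] If $\hL$ is the nonnegative spectral subspace of a self-adjoint
elliptic differential operator $A$ of positive order and ${\rm ord}\,A+n$ is
odd, then $d(\hL)=\eta(A)$.
\item[{\em 3)}] Let $n$ be odd. For some $N\ge2$ and some bundle $F$ on $M$
there is an isomorphism $\sigma:NL\to\pi^*F$ over $P^*M$. For an operator
$\widehat\sigma$ with this symbol,
\[
N\,d(\hL)=\ind\bigl(\widehat\sigma:N\hL\to C^\infty(M,F)\bigr).
\]
\end{enumerate}
\end{theorem}

Let $\Lambda=\det T$, and let $p:\widetilde M\to M$ be its unit sphere bundle.
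Consider the circle bundle $Y=P(\Lambda\oplus\R)$ over $M$, and denote its
tautological line bundle by $\mu$. The complement of the section $P(\R)$ in
$Y$ is the total space of $\Lambda$. An embedding $\Lambda\subset M\times\R^m$
gives a map
\[
f:Y\longrightarrow P(\R^m\oplus\R)=\RP^m,\qquad f^*\gamma=\mu,
\]
which takes this section to a point. Hence it induces a homomorphism
$f^*:\widetilde K^*(\RP^m)\to K^*(\Lambda)$.

The group $\widetilde K^0(\RP^m)$ is cyclic of order $2^{[m/2]}$ with generator
$1-\gamma$, and $K^1(\RP^m)=0$ for even $m$ (see \cite{Ati}). Thus, for even
$m$ the Bockstein homomorphism
\begin{equation}\label{bock}
\beta:K^1(\RP^m,\QZ)\longrightarrow\widetilde K^0(\RP^m)
\end{equation}
is an isomorphism.

\begin{definition}
{\em We set $e=f^*(1-\gamma)\in K^0(\Lambda)$. The} orientation class {\em is
the element}
\[
\theta=f^*\beta^{-1}(1-\gamma)\in K^1(\Lambda,\QZ)\qquad(m\ \mbox{\em even}).
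\]
\end{definition}

These elements do not depend on the embedding, since any two embeddings become
homotopic when $m$ is increased. The class $e$ is the difference element
$[\C,\Lambda,\lambda]$, where $\lambda$ denotes a point of the fiber of
$\Lambda$. It is therefore the restriction to either summand of the Thom class
$u\in K^0(\Lambda\oplus\Lambda)$ of the bundle $\Lambda\otimes\C$.

\begin{lemma}\label{theta}
One has
\[
\beta\theta=e,\quad e|_M=1-\Lambda,\quad \Lambda e=-e,\quad
\Lambda\theta=-\theta,\quad e\cdot\theta|_M=2\theta .
\]
The restriction of $\theta$ to a fiber of $\Lambda$ is the element $1/2$ of
$K^1(\R,\QZ)=\QZ$.
\end{lemma}

\begin{pf}
It suffices to consider the tautological bundle over $\RP^{m-1}$, whose Thom
space is $\RP^m$. There the identities follow from $\gamma^2=1$ and the
injectivity of (\ref{bock}). The restriction to a fiber is the restriction to
$\RP^1\subset\RP^2\subset\RP^m$. On $\RP^2$ the class has order $2$, and the
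map $K^1(\RP^2,\QZ)\to K^1(\RP^1,\QZ)$ is injective because $K^1(S^2,\QZ)=0$.
\end{pf}

The cotangent bundle of the manifold $\Lambda$ is
$T\oplus\Lambda\oplus\Lambda$. The topological indices of $\Lambda$ and $M$ are
related by $\ind_\Lambda(z\cdot u)=\ind_M z$. We define a pairing
\[
K^1(T\oplus\Lambda)\times K^1(\Lambda,\QZ)\longrightarrow\QZ,\qquad
\langle x,y\rangle=\ind_\Lambda(x\cdot y).
\]

\begin{lemma}\label{rot}
For $y\in K^*(T\oplus\Lambda)$, with any coefficients, $y\cdot e=y|_T\cdot u$.
\end{lemma}

\begin{pf}
The two sides are the pullbacks of the class $y\cdot u$ on
$(T\oplus\Lambda)\oplus(\Lambda\oplus\Lambda)$ under the maps that take
$(\xi,\lambda_1,\lambda_2)$ to $(\xi,\lambda_1,\lambda_2,0)$ and to
$(\xi,0,\lambda_1,\lambda_2)$. The linear homotopy between these maps consists
of bundle monomorphisms.
\end{pf}

\section{The structure of odd and even symbols}

In this section we assign to a symbol $L$ a class
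$x(L)\in K^1(T\oplus\Lambda)$ and determine which classes arise.

Let $V=T$ for odd $n$, and let $V=T\oplus\R v_0$ with a unit vector $v_0$ for
even $n$. In both cases $V$ has rank $2k+1$ and $\det V=\Lambda$. Let $\cC$ be
the even part of the complex Clifford bundle of $V$, with the convention
$v^2=|v|^2$. Its fiber is the algebra of matrices of size $2^k$. The volume
element $\omega$, normalized by $\omega^2=1$, is central and is defined up to
the choice of a local orientation. Hence
\[
c(v)=v\omega\in\cC\otimes\Lambda,\qquad c(v)^2=|v|^2 .
\]

For a locally compact space $X$ over $M$, let $K_\cC^*(X)$ be the $K$-theory of
bundles of $\cC$-modules on $X$. Forgetting the module structure gives a map
\[
r:K^*_\cC(X)\longrightarrow K^*(X).
\]
Let $G=\Z_2$ act trivially on $X$ and by $v\mapsto-v$ on the pullback $V_X$,
and let $\eps$ be the sign representation. A $\cC$-module $W$ defines
difference elements
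\begin{align*}
\Phi(W)&=[W,\;W\otimes\Lambda\otimes\eps,\;c(v)]\in K^0_G(V_X),\\
\Psi(W)&=[W,\;W\otimes\Lambda,\;c(v)+i\lambda]\in
K^0\bigl((V\oplus\Lambda)_X\bigr).
\end{align*}

\begin{lemma}\label{clif}
These formulas define isomorphisms
\[
K_G^*(V_X)\stackrel{\Phi}{\longleftarrow}K^*_\cC(X)
\stackrel{\Psi}{\longrightarrow}K^*\bigl((V\oplus\Lambda)_X\bigr)
\]
with any coefficients. Forgetting the $G$-action takes $\Phi(w)$ to
$\Psi(w)|_{V_X}$, and
\begin{equation}\label{zero}
\Phi(w)|_X=(1-\Lambda\eps)\,r(w)\in K_G^*(X)=K^*(X)\oplus\eps K^*(X).
\end{equation}
\end{lemma}

\begin{pf}
The last two assertions are immediate from the formulas. To prove the first,
it suffices to treat compact $X$ and integer coefficients; the rest follows by
passing to pairs and multiplying by Moore spaces.

We use Karoubi's theorem (\cite{Kar70}; see \cite[Theorem 1.3]{Kar02}). For a
Euclidean $G$-bundle $Z$ over $X$, let $\mathcal M^*(Z)$ be the $K$-theory of
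graded equivariant modules over its Clifford bundle. The theorem gives a long
exact sequence
\[
\dots\to\mathcal M^i(Z\oplus\R)\to\mathcal M^i(Z)\to K^i_G(Z)\to
\mathcal M^{i+1}(Z\oplus\R)\to\dots,
\]
in which the first map is restriction and the second is the
Atiyah--Bott--Shapiro difference construction. The same holds for the trivial
group.

A graded module is determined by its even part. For $Z=V_X$ this part is an
equivariant $\cC$-module $W_0\oplus W_1\otimes\eps$. For $Z=(V\oplus\Lambda)_X$
and the trivial group, $Z$ is oriented and of even rank, and its volume element
splits the even part into two $\cC$-modules $W_0\oplus W_1$. With a suitable
numbering, the difference element of $(W,0)$ is $\Phi(W)$ in the first case and
$\Psi(W)$ in the second.

In both cases the product of an additional Clifford generator with $\omega$
commutes with $\cC$ and interchanges the two summands. Thus the action of such
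a generator amounts to an isomorphism $W_1\simeq W_0\otimes\Lambda$. The
restriction map is therefore
\[
K^*_\cC(X)\longrightarrow K^*_\cC(X)\oplus K^*_\cC(X),\qquad
w\longmapsto(w,\Lambda w).
\]
It is injective, and the first summand maps isomorphically onto its cokernel.
\end{pf}

Let $n$ be even. After a homotopy, an odd symbol is orthogonally odd
\cite[Proposition 2]{SaSt2}. It is then the positive eigenbundle of a Hermitian
involution $a(\xi)$ of $\pi^*E$ such that $a(-\xi)=-a(\xi)$. Denote by
$K_{\rm odd}(M)$ the Grothendieck group of homotopy classes of pairs $(E,a)$,
taken up to isomorphism. Extend $a$ to $T$ homogeneously of degree one and set
\[
U_a(\xi+tv_0)=t+ia(\xi),\qquad
\chi(E,a)=[E,\;E\otimes\eps,\;U_a]\in K^0_G(V).
\]
On the sphere bundle $S(V)$, the function $U_a$ is odd and unitary.

A Hermitian $\cC$-module $W$ on $M$ has the {\em Dirac symbol}
\[
a_W(\xi)=i\,c(\xi)\tau,\qquad\mbox{where }\ \tau=c(v_0):W\to W\otimes\Lambda .
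\]
Since $\tau$ anticommutes with $c(\xi)$, we have
\begin{equation}\label{dirac}
\tau\,(t+ia_W(\xi))=c(\xi+tv_0),\qquad\mbox{and hence}\quad
\chi(W,a_W)=\Phi(W).
\end{equation}

For odd $n$, an even symbol $L$ defines an element of
$K^0(P^*M)=K^0_G(S^*M)$. Let $\partial:K^0_G(S^*M)\to K^1_G(T)$ be the
coboundary map.

\begin{definition}
{\em The} class of the symbol {\em $L$ is the element
$x(L)\in K^1(T\oplus\Lambda)$ given by}
\[
x(L)=\Psi\Phi^{-1}\chi(E,a)\quad(n\ \mbox{\em even}),\qquad
x(L)=\Psi\Phi^{-1}\partial[L]\quad(n\ \mbox{\em odd}).
\]
{\em In the first case we identify $K^0(T\oplus\R\oplus\Lambda)$ with
$K^1(T\oplus\Lambda)$.}
\end{definition}

\begin{theorem}\label{struct}
For even $n$, the map $x:K_{\rm odd}(M)\to K^1(T\oplus\Lambda)$ is an
isomorphism, and $K_{\rm odd}(M)$ is generated by Dirac symbols. For odd $n$,
the classes of even symbols form the subgroup
\[
\Psi\bigl(\ker\{r:K^1_\cC(M)\to K^1(M)\}\bigr).
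\]
\end{theorem}

The case of even $n$ requires the following form of Bott periodicity.

\begin{lemma}\label{bott}
Let $a,a'$ be odd Hermitian involutions of $\pi^*E$, where $\rk E\ge2n$.
Suppose that $U_a$ and $U_{a'}$ are homotopic through odd unitary functions on
$S(V)$ equal to $1$ at $v_0$. Then $a$ and $a'$ are homotopic through odd
Hermitian involutions.
\end{lemma}

\begin{pf}
A function $U$ of this kind assigns to $\xi\in S^*M$ the path
\[
U_\xi(s)=U(\xi\sin s+v_0\cos s),\qquad 0\le s\le\pi,
\]
from $1$ to $-1$ in the unitary group of $E$. The function is odd if and only
if $U_{-\xi}(s)=-U_\xi(\pi-s)$. Thus these functions are the sections of a
bundle of path spaces over $P^*M$. The functions $U_a$ are the sections of the
subbundle formed by the geodesics $\cos s+ia\sin s$ with ${\rm tr}\,a=0$. Its
fiber is the Grassmannian of half-dimensional subspaces of $E$.

By Bott's theorem \cite[Theorem 23.3]{Mil}, the inclusion of this Grassmannian
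into its component of the path space induces isomorphisms of homotopy groups in
dimensions $\le\rk E$. Since $P^*M\times[0,1]$ has dimension $2n$, the given
homotopy can be deformed into the subbundle with its ends fixed.
\end{pf}

\begin{pf}[Proof of Theorem \ref{struct}]
Let $n$ be odd. Every bundle on $P^*M$ is the symbol of an even subspace, and
$\partial$ vanishes on bundles lifted from $M$. Hence the elements
$\partial[L]$ fill the range of $\partial$, which is the kernel of
$K^1_G(T)\to K^1_G(M)$. By (\ref{zero}), this kernel is $\Phi(\ker r)$.

Let $n$ be even. By (\ref{dirac}) and Lemma \ref{clif}, the subgroup generated
by Dirac symbols is mapped by $\chi$ onto $K^0_G(V)$. It remains to show that
$\chi$ is injective.

Suppose that $\chi(E,a)=\chi(E',a')$. We are free to add the same Dirac symbol
to both pairs, and any bundle $F$ is a direct summand of the module
$\cC\otimes F$. So all the stabilizations below are allowed. Restriction to the
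zero section gives $[E]=[E']$, and we may assume that $E=E'$ and $\rk E\ge 2n$.

The even function $U_{a'}^{-1}U_a$ is an automorphism of the bundle $E$ over
$P(V)$. The coboundary of its class in $K^1(P(V))=K^1_G(S(V))$ is, up to sign,
$\chi(E,a)-\chi(E,a')=0$. Hence this class comes from $K^1_G(M)$:
\[
[U_{a'}^{-1}U_a]=[g_0]+[g_1\otimes1_\gamma].
\]
After stabilization, $g_0$ and $g_1$ are unitary automorphisms of $E$ over $M$.
Now $U_{a'}$ is an isomorphism $E\to E\otimes\gamma$ over $P(V)$, and so
$[g_1\otimes1_\gamma]=[U_{a'}^{-1}g_1U_{a'}]$. After one more stabilization,
$U_{a'}^{-1}U_a$ is homotopic to $U_{a'}^{-1}g_1U_{a'}g_0$ over $P(V)$.

Multiplying by $U_{a'}$, we obtain a homotopy $U^s$ of odd unitary functions
from $U_a$ to $g_1U_{a'}g_0$. The homotopy $U^s(v_0)^{-1}U^s$ is equal to $1$ at
$v_0$ and joins $U_a$ with $g_0^{-1}U_{a'}g_0$. By Lemma \ref{bott}, $a$ is
homotopic to $g_0^{-1}a'g_0$. Thus the two pairs define the same element of
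$K_{\rm odd}(M)$.
\end{pf}

\section{The fractional part of the dimension functional}

\begin{theorem}\label{frac}
For every subspace satisfying the parity condition,
\begin{equation}\label{formula}
\{d(\hL)\}=\pm\langle x(L),\theta\rangle .
\end{equation}
The sign is independent of $M$ and $\hL$; it is fixed by the parity of $n$ and
the sign conventions of $K$-theory.
\end{theorem}

\begin{pf}[Proof for even subspaces]
Take $N$ and $\sigma$ as in Theorem \ref{known}. Let $\mathbf M_N$ be the Moore
space $S^1\cup_ND^2$, let $H$ be the line bundle induced from the Hopf bundle
on $\mathbf M_N/S^1=S^2$, and let $b:NH\to\C^N$ be a trivialization. The
composition
\begin{equation}\label{long}
\pi^*F\xrightarrow{\ \sigma^{-1}\ }\C^N\otimes L
\xrightarrow{\ b^{-1}\otimes1\ }H\otimes NL
\xrightarrow{\ 1\otimes\sigma\ }H\otimes\pi^*F
\end{equation}
is a family of elliptic symbols parametrized by $\mathbf M_N$. It defines an
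element $z\in K^0(T,\Z_N)$. The index theorem modulo $N$
\cite[Section 3]{SSS} states that $\ind_Mz=\ind\widehat\sigma$ in $\Z_N$. We
pass to coefficients in $\QZ$ and use Theorem \ref{known} to obtain
\[
\{d(\hL)\}=\ind_Mz .
\]

All the maps in (\ref{long}) are even in $\xi$. Therefore the same composition
defines an equivariant element $z_G\in K^0_G(T,\Z_N)$ lifting $z$. Its
Bockstein image is its restriction to $S^1\subset\mathbf M_N$. Over this circle
$H$ is trivial, and $b$ is a loop of matrices whose determinant has degree
$\pm1$. Hence the automorphism (\ref{long}) over $P^*M\times S^1$ represents
the product of $[L]$ with a generator of $K^1(S^1)$, and
$\beta z_G=\pm\partial[L]$.

Set $y=\Psi\Phi^{-1}z_G\in K^0(T\oplus\Lambda,\QZ)$. Then $\beta y=\pm x(L)$,
and $y|_T=z$ by Lemma \ref{clif}. Lemma \ref{rot} and formula (\ref{leib}) of
the appendix give
\[
\ind_Mz=\ind_\Lambda(y|_T\cdot u)=\ind_\Lambda(y\cdot e)
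=\ind_\Lambda(y\cdot\beta\theta)=\pm\ind_\Lambda(\beta y\cdot\theta),
\]
which is (\ref{formula}).
\end{pf}

\begin{pf}[Proof for odd subspaces]
Both sides of (\ref{formula}) are homomorphisms on $K_{\rm odd}(M)$. By
Theorems \ref{known} and \ref{struct}, it suffices to prove that
\[
\{\eta(D)\}=\pm\langle\Psi(W),\theta\rangle,
\]
where $D$ is the Dirac operator with symbol $a_W$ defined by a Clifford
connection in $W$. We do this by passing to the odd-dimensional manifold $Y$.
This step is an analytic counterpart of the relation between pin$^c$ bordism
and $\Z_2$-equivariant spin$^c$ bordism in \cite{BaGi}.

Let $\iota$ be the deck transformation of $\widetilde M$. The map
$(o,\varphi)\mapsto[o\cos\frac\varphi2:\sin\frac\varphi2]$, where
$o\in\widetilde M\subset\Lambda$, identifies $Y$ with the quotient of
$\widetilde M\times\R/2\pi\Z$ by the involution
$(o,\varphi)\mapsto(\iota o,-\varphi)$. Over $\widetilde M$, the map $\tau$ is
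a parallel involution of $W$, and
\[
\tau D=-D\tau,\qquad\tau\iota=-\iota\tau,\qquad \iota D=D\iota .
\]
Thus the self-adjoint elliptic operator
\[
B=D-i\tau\frac\partial{\partial\varphi}
\]
descends to $Y$. Let $B_\mu$ be this operator with coefficients in the flat
bundle $\mu$.

Expand sections in Fourier series $\sum s_j\exp(ij\varphi)$ with
$s_j\in C^\infty(\widetilde M,W)$. Sections of $W$ on $Y$ correspond to
$j\in\Z$ and $s_{-j}=\iota s_j$. Sections of $W\otimes\mu$ correspond to
$j\in\Z+\frac12$ and $s_{-j}=-\iota s_j$. On the component $j=0$ we get the
operator $D$ on $M$. On each pair of components $\pm j\ne0$ we get the operator
$D+j\tau$ on $\widetilde M$. The latter is invertible, since its square is
$D^2+j^2$, and its spectrum is symmetric, since it anticommutes with
$\tau\iota$. Consequently,
\[
\eta(B)=\eta(D),\qquad\eta(B_\mu)=0 .
\]

The index theorem for flat bundles \cite[Theorem 5.3]{APS} states that
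\[
\{\eta(B_\mu)-\eta(B)\}=\pm\ind_Y\bigl([\sigma(B)]\cdot[\mu]\bigr).
\]
Here $[\sigma(B)]\in K^1(T^*Y)$ is the difference element of $t+i\sigma(B)$ on
$T^*Y\times\R$. The class $[\mu]\in K^1(Y,\QZ)$ of the flat bundle is natural
and satisfies $\beta[\mu]=\pm(1-\mu)$. Since $\mu=f^*\gamma$ and (\ref{bock})
is injective, $\pm[\mu]$ is the extension by zero of $\theta$ from the open set
$\Lambda\subset Y$. Over this set, $t+i\sigma(B)$ is the pullback of
$t+ia_W(\xi)+i\lambda\tau$. By (\ref{dirac}), composition with $\tau$ turns the
latter into $c(\xi+tv_0)+i\lambda$, which defines $\Psi(W)$. By excision,
\[
\ind_Y\bigl([\sigma(B)]\cdot[\mu]\bigr)=\pm\ind_\Lambda(\Psi(W)\cdot\theta),
\]
and the proof is complete.
\end{pf}

\begin{remark}
{\em By Poincar\'e duality, $x(L)$ is an odd $K$-homology class of the Thom
space of $\Lambda$. Formula (\ref{formula}) says that $\{d(\hL)\}$ is its image
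in $K_1(\RP^\infty)\simeq\Z[\frac12]/\Z$. Doubling the formula and applying
Lemmas \ref{theta} and \ref{rot}, we get
$\{2d(\hL)\}=\pm\ind_M(x(L)|_T\cdot\theta|_M)$. Since $x(L)|_T\in K^1(T)$ is the
usual class of the symbol and $\beta(\theta|_M)=1-\Lambda$, this is the linking
formula of \cite{SaSt3}.}
\end{remark}

We can now classify odd subspaces up to stable homotopy, with no localization.

\begin{corollary}\label{class}
For even $n$, the map $\hL\mapsto(x(L),d(\hL))$ is an isomorphism of the
Grothendieck group of homotopy classes of odd subspaces onto
\[
\bigl\{(x,t)\in K^1(T\oplus\Lambda)\times\Q\ \big|\
\{t\}=\pm\langle x,\theta\rangle\bigr\},
\]
with the sign from {\em(\ref{formula})}.
\end{corollary}

\begin{pf}
The map is onto by Theorems \ref{struct} and \ref{frac}, since $d$ can be
changed by any integer without changing the symbol. If two subspaces have the
same invariants, then their symbols are stably homotopic by
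Theorem \ref{struct}. We lift this homotopy to projections and obtain subspaces
with equal symbols and zero relative index. Such subspaces are homotopic
\cite{Woj}.
\end{pf}

\section{The set of values. Denominators of the $\eta$-invariant}

\begin{definition}\label{nu}
{\em For even $n$, let $\nu(M)$ be twice the order of $1-\Lambda$ in the group
$K^0(M)/p_!\Tor K^0(\widetilde M)$, where $p_!$ is the direct image of bundles.
For odd $n$, let $\nu(M)$ be the order of $(1+\gamma)(1-\mu)$ in
$K^0(P^*M\times_MY)$.}
\end{definition}

\begin{theorem}\label{main}
The set of values of $d$ on the subspaces satisfying the parity condition is
$\frac1{\nu(M)}\Z$. Every element of $\frac1{\nu(M)}\Z/\Z$ has the form
$\{\eta(A)\}$, where $A$ is a Dirac operator if $n$ is even and a self-adjoint
elliptic differential operator of order two if $n$ is odd.
\end{theorem}

By Theorem \ref{known}, the values of $d$ form a subgroup of $\Q$ containing
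$\Z$. By Theorem \ref{frac}, this subgroup is $\frac1q\Z$, where $q$ is the
least positive integer such that $q\theta$ annihilates all the classes $x(L)$.
We compute $q$ in Lemmas \ref{qeven} and \ref{qodd} and construct the operators
in Lemma \ref{real}.

\begin{lemma}\label{qeven}
If $n$ is even, then $q=\nu(M)$.
\end{lemma}

\begin{pf}
By Theorem \ref{struct} and the duality (\ref{dual1}), $q$ is the order of
$\theta$. This order is even, as restriction to a fiber shows.

The complement of $\Lambda\oplus0$ in $\Lambda\oplus\Lambda$ is a tubular
neighborhood $\widetilde M\times\R^2$ of $\widetilde M$. By the Thom
isomorphism, the exact sequence of this pair becomes
\[
K^1(\widetilde M,\QZ)\xrightarrow{\ p_!\ }K^1(M,\QZ)
\xrightarrow{\ \cdot e\ }K^1(\Lambda,\QZ).
\]
We have $2N\theta=e\cdot N\theta|_M$ by Lemma \ref{theta}. Hence $2N\theta=0$
if and only if $N\theta|_M\in\im p_!$. The map $p_!$ is rationally onto, because
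$p_!p^*$ is multiplication by $1+\Lambda$. By Lemma \ref{coef} of the appendix,
the last condition is equivalent to
$N(1-\Lambda)\in p_!\Tor K^0(\widetilde M)$.
\end{pf}

\begin{lemma}\label{flip}
For $w\in K^*_\cC(M)$ and $w'\in K^*_\cC(X)$, the latter with any coefficients,
\[
r(w)\cdot w'=w\cdot r(w').
\]
The map $r$ is a rational isomorphism.
\end{lemma}

\begin{pf}
The product of $w$ and $w'$ lies in the $K$-theory of $\cC\otimes\cC$-modules.
The two sides are its restrictions along the two embeddings
$\cC\to\cC\otimes\cC$. The transposition of the factors in
$\C^{2^k}\otimes\C^{2^k}$ commutes with all operators $g\otimes g$, and so it
defines a global unitary section of $\cC\otimes\cC$. This section conjugates
one embedding into the other, which proves the identity.

Take $w=[\cC]$. We see that both compositions of $r$ with the map
$y\mapsto[\cC]\cdot y$ are multiplication by $r[\cC]$. This element has rank
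$4^k$ and is therefore invertible in $K^0(M)\otimes\Q$.
\end{pf}

\begin{lemma}\label{qodd}
If $n$ is odd, then
\begin{equation}\label{coker}
q=\bigl(\mbox{the order of $e$ in }K^0(\Lambda)/rK^0_\cC(\Lambda)\bigr)=\nu(M).
\end{equation}
\end{lemma}

\begin{pf}
Set $I=\ind_\Lambda\circ\Psi:K^0_\cC(\Lambda,\QZ)\to\QZ$. Then
$\langle\Psi(w),y\rangle=I(w\cdot y)$. By Theorem \ref{struct}, $N\theta$
annihilates all the classes $x(L)$ if and only if the character
\begin{equation}\label{char}
w\longmapsto I(w\cdot N\theta)
\end{equation}
of $K^1_\cC(M)$ vanishes on $\ker r$. Since $\QZ$ is divisible, this happens if
and only if (\ref{char}) is the composition of $r$ with a character of
$K^1(M)$.

The map $\Psi$ and the Thom isomorphism identify $K^1_\cC(\Lambda,\QZ)$ with
$K^1(T,\QZ)$. By the duality (\ref{dual2}), the characters of $K^1(M)$ are
therefore the maps $y\mapsto I(y\cdot w')$ with $w'\in K^1_\cC(\Lambda,\QZ)$.
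Lemma \ref{flip} gives $I(r(w)\cdot w')=I(w\cdot r(w'))$. By (\ref{dual1}), our
condition thus means that $N\theta=r(w')$ for some $w'$.

Now $r$ is a rational isomorphism and $e$ is a torsion element. By
Lemma \ref{coef}, $N\theta\in\im r$ if and only if $Ne\in rK^0_\cC(\Lambda)$.
This proves the first equality in (\ref{coker}).

For the second, take $X=\Lambda$ in the exact sequence
\[
K^0_G(T_X)\longrightarrow K^0_G(X)\longrightarrow K^0(P^*M\times_MX),
\]
whose second map takes $\eps$ to $\gamma$. By (\ref{zero}), $Ne\in\im r$ if and
only if $(1-\Lambda\eps)Ne$ is in the range of the first map, that is, if and
only if $N(1-\Lambda\gamma)e=0$. We have $(1-\Lambda\gamma)e=(1+\gamma)e$ by
Lemma \ref{theta}. Finally, the map
$K^0(P^*M\times_M\Lambda)\to K^0(P^*M\times_MY)$ takes this element to
$(1+\gamma)(1-\mu)$. This map is injective, since $Y$ retracts onto the section
$P(\R)$.
\end{pf}

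\begin{lemma}\label{real}
Every value of $\{d\}$ is equal to $\{\eta(A)\}$ for an operator $A$ of the
type stated in Theorem {\em\ref{main}}.
\end{lemma}

\begin{pf}
For even $n$, the values on Dirac symbols form a subsemigroup of the finite
group $\frac1q\Z/\Z$. They generate this group by Theorem \ref{struct}, and
hence exhaust it.

For odd $n$ we use a self-adjoint version of the linearization trick
(cf.\ \cite{AtBo}). Embed $T$ in a trivial bundle with coordinates $\xi_i$, and
let $h_1,\dots,h_l$ be the products $\xi_i\xi_j$, regarded as functions on
$P^*M$. By the Stone--Weierstrass theorem, an even symbol $L$ is isomorphic to
the positive bundle of an invertible Hermitian endomorphism $a$ of $\pi^*E$
that is a polynomial in the $h_i$ with smooth coefficients.

Suppose that $a$ has degree $s\ge2$. Write $a=a_0+2\sum h_ig_i$, where $a_0$
and the $g_i$ are Hermitian polynomials of degree less than $s$. Regard
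$h=(h_i)$ and $g=(g_i)$ as maps $E\to lE$. The Hermitian matrix
\[
\begin{pmatrix}a_0&h^*&g^*\\ h&0&-1\\ g&-1&0\end{pmatrix}
\]
has degree less than $s$. Since $a=a_0+h^*g+g^*h$, it is congruent to
$a\oplus\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$. Its
positive bundle is therefore isomorphic to $L\oplus\pi^*(lE)$ and has the same
class $x(L)$.

Repeating this step, we reach degree one. After multiplying the constant term
by $|\xi|^2$, we obtain the principal symbol of a self-adjoint elliptic
differential operator $A$ of order two. By Theorems \ref{known} and \ref{frac},
$\{\eta(A)\}=\{d(\hL)\}$.
\end{pf}

Theorem \ref{main} is proved. We now derive its geometric consequences.

\begin{corollary}\label{orient}
Let $n=2k+1$. Then $\nu(M)$ divides $2^k$, and $\nu(M)=1$ if and only if $M$ is
orientable. Thus, on an orientable manifold every self-adjoint elliptic
differential operator of positive even order has integer $\eta$-invariant,
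while every nonorientable manifold carries such an operator of order two with
$\{\eta\}=1/2$.
\end{corollary}

\begin{pf}
The bundle $\Lambda\otimes\R^n$ has rank $n$ and the same first
Stiefel--Whitney class as $M$. The only obstruction to a nowhere vanishing
section is thus its integer Euler number, which is zero because the rank is
odd. Such a section is an embedding $\Lambda\subset M\times\R^{2k+1}$. Hence
$e$ is induced from the group $\widetilde K^0(\RP^{2k+1})$ of order $2^k$, and
$\nu(M)$ divides $2^k$ by (\ref{coker}).

If $M$ is orientable, we can take $m=1$, and $e=0$. Otherwise, restrict
everything to an orientation-reversing circle in $M$. There
$K^0(\Lambda)=\widetilde K^0(\RP^2)=\Z_2$ is generated by $e$. A bundle of
complex matrix algebras over a circle is trivial, and so $r$ becomes
multiplication by $2^k$. Since $k\ge1$, this map is zero. Hence $e\notin\im r$,
and $\nu(M)$ is even.
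\end{pf}

\begin{corollary}\label{top}
Let $n=2k$. For an odd subspace $\hL\subset C^\infty(M,E)$, the numbers
$2^{k+1}d(\hL)$ and $2^{-k}\rk E$ are integers, and
\begin{equation}\label{cong}
2^{k+1}d(\hL)\equiv 2^{-k}\rk E\cdot w_1^n[M]\pmod2 .
\end{equation}
One has $\nu(M)=2^{k+1}$ if and only if $M$ admits a pin$^c$ structure and
$w_1^n[M]\ne0$.
\end{corollary}

\begin{pf}
The bundle $\Lambda$ is induced by a smooth map $g:M\to\RP^{2k}$. Hence
$2^k(1-\Lambda)=0$, and $\nu(M)$ divides $2^{k+1}$. Let $x(L)=\Psi(w)$. By
(\ref{zero}), $r(w)=[E]$, and so $\rk E=2^kl$ with an integer $l$.

The element $2^{k-1}(1-\gamma)\in\widetilde K^0(\RP^{2k})$ is the Bott element
of a small ball around a regular value of $g$. The preimage of this ball
consists of disjoint balls, whose number is $w_1^n[M]$ modulo $2$. By
Lemma \ref{theta},
\[
\{2^kd(\hL)\}=\pm\bigl\langle x(L),\,2^{k-1}(1-\Lambda)\theta\bigr\rangle,
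\]
and the right-hand side is a sum of contributions from these balls. Over a
ball, $x(L)$ is $l$ times a generator and $\theta$ is $1/2$. Thus each ball
contributes $l/2$, which proves (\ref{cong}).

It remains to see when $l$ can be odd. By Theorem \ref{struct}, this happens if
and only if there is a $\cC$-module of rank $2^kl$ with odd $l$. The
Dixmier--Douady class $\delta\in H^3(M,\Z)$ of $\cC$ is the integral Bockstein
of $w_2(V\otimes\Lambda)$ (see \cite{DoKa}). It equals the integral Bockstein
of $w_2(M)$, since $w_1^2$ has an integral lift. Thus $2\delta=0$, and
$\delta=0$ exactly when $M$ is pin$^c$. A module of rank $2^kl$ forces
$l\delta=0$, and if $\delta=0$ there is a module of rank $2^k$. The last
assertion follows.
\end{pf}

\section{Examples}

\begin{example}
{\em Let $M=\RP^{2j}\times S^l$ with $j\ge1$, where the second factor is
omitted for $l=0$. Then
\[
\nu(M)=2^{j+1}\ \mbox{ for even } l,\qquad \nu(M)=2^j\ \mbox{ for odd } l .
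\]
For even $l$, the group $K^0(\widetilde M)$ is torsion free and $1-\Lambda$ has
order $2^j$. For odd $l$, we have $2^je=0$. Over $\RP^{2j}\times{\rm pt}$, the
bundle $T$ contains $T^*\RP^{2j}\oplus\R\simeq\Lambda\otimes\R^{2j+1}$, and so
$\cC$ contains a constant algebra of matrices of size $2^j$. Hence the range of
$r$ consists of multiples of $2^j$. It is therefore zero in the group
$\widetilde K^0(\RP^{2j+1})=\Z_{2^j}$ generated by $e$, and (\ref{coker})
applies.

Together with spheres, these manifolds show that $\nu$ takes exactly the values
$2,4,\dots,2^{k+1}$ in dimension $2k$ and $1,2,\dots,2^k$ in dimension $2k+1$.
The extreme cases are the manifolds $\RP^{2k}$ and $\RP^{2k}\times S^1$
considered in \cite{Gil85} and \cite{SaSt3,SaSt4}.}
\end{example}

\begin{example}
{\em Let $M$ be the product of the Klein bottle and a circle. The complexified
orientation bundle is trivial, so the linking formula gives only $2d\in\Z$, as
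on the torus. By Corollary \ref{orient}, $M$ carries a second-order operator
with $\{\eta\}=1/2$, whereas the three-dimensional torus does not.}
\end{example}

\begin{example}
{\em The subgroup $p_!\Tor K^0(\widetilde M)$ cannot be dropped from
Definition \ref{nu}. Let $Q_8\subset SU(2)$ be the quaternion group. Let $\ell$
be the real line bundle on $X=S^3/Q_8$ associated with the double covering
$p:S^3/\Z_4\to X$, and let $M=P(\ell\oplus\R)$. This is a four-dimensional
manifold whose orientation bundle is the pullback of $\ell$. Since
$c_1(\ell\otimes\C)\ne0$ and $M\to X$ has a section, $1-\Lambda\ne0$. The
linking formula therefore does not by itself exclude the denominator $4$.

Let $\kappa$ be the flat line bundle on $S^3/\Z_4$ given by a faithful
character. Then $p_!\kappa$ is associated with the inclusion $Q_8\subset SU(2)$.
It is trivial, as is every $SU(2)$-bundle in dimension three. Hence
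\[
p_!(\kappa-1)=2-(1+\ell)=1-\ell,
\]
and $\kappa-1$ is a torsion element. Lifting this identity to $M$, we obtain
$\nu(M)=2$.}
\end{example}

\appendix
\section{Appendix}

We use $K$-theory with coefficients as in \cite{APS,SSS}:
\[
K^*(X,\Z_N)=K^*(X\times\mathbf M_N,X\times{\rm pt}),\qquad
K^*(X,\QZ)=\varinjlim K^*(X,\Z_N).
\]
The equivariant groups and the groups $K^*_\cC$ with coefficients are defined
in the same way. There is a natural exact sequence
\[
K^i(X)\otimes\Q\longrightarrow K^i(X,\QZ)\stackrel\beta\longrightarrow
K^{i+1}(X)\longrightarrow K^{i+1}(X)\otimes\Q .
\]
For two classes with coefficients in $\QZ$, the Leibniz rule for the Bockstein
homomorphism gives
\begin{equation}\label{leib}
\beta y\cdot y'=\pm\,y\cdot\beta y',
\end{equation}
with a sign depending only on the degrees (see \cite[Section 3]{SaSt3}).

The product followed by the topological index defines isomorphisms
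\begin{align}
K^i(\Lambda,\QZ)&\simeq\Hom\bigl(K^i(T\oplus\Lambda),\QZ\bigr),\label{dual1}\\
K^i(T,\QZ)&\simeq\Hom\bigl(K^i(M),\QZ\bigr).\label{dual2}
\end{align}
The second is the Pontryagin duality of \cite[Section 2]{SaSt3}. The first is
proved by the same argument. Namely, over an open set $O\subset M$ one pairs
the classes on $\Lambda|_O$ with compact support and the classes on
$(T\oplus\Lambda)|_O$ with fiberwise compact support. For a ball, this is the
pairing of $\QZ$ with $\Z$, by Bott periodicity. Since $\Hom(\cdot,\QZ)$ is
exact, the Mayer--Vietoris sequences and the five lemma extend the assertion to
a finite good covering of $M$.

\begin{lemma}\label{coef}
Let $h:A^*\to B^*$ be a homomorphism of $K$-groups that is defined with all
coefficients and commutes with the coefficient sequences. Suppose that
$h\otimes\Q$ is onto. Then an element $y\in B^1(\QZ)$ lies in the range of $h$
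if and only if $\beta y\in h(\Tor A^0)$.
\end{lemma}

\begin{pf}
The range of $\beta$ is the torsion subgroup, and so the condition is
necessary. Conversely, if it holds, then $\beta y=h(\beta y')$ for some
$y'\in A^1(\QZ)$. The difference $y-h(y')$ comes from
$B^1\otimes\Q=h(A^1\otimes\Q)$ and hence lies in the range of $h$.
\end{pf}

\end{document}
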